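\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title[The bilinear maximal function along curves via orthogonality]{The (Sub)Bilinear Maximal Function along non-flat curves: a proof by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear maximal function along curves, lacunary slopes, Littlewood--Paley theory.}

\begin{document}

\begin{abstract}
Let $\gamma$ belong to Lie's class $\NF$ of non-flat curves. Gaitan and Lie proved that
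$$M_\Gamma(f,g)(x):=\sup_{\varepsilon>0}\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}|f(x-t)\,g(x+\gamma(t))|\,dt$$
maps $L^p(\R)\times L^q(\R)$ into $L^r(\R)$ in the sharp range $\frac1p+\frac1q=\frac1r$, $1<p,q\le\infty$, $1\le r\le\infty$. We give a short proof of the full theorem that uses no stationary phase, no time-frequency analysis and no smoothing inequality. It rests on one integration by parts and on Littlewood--Paley orthogonality. Curvature enters only through the lacunarity of the slopes $\gamma'(\pm2^j)$, so the proof covers a larger class of curves.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the maximal function
\begin{equation}\label{def}
M_\Gamma(f,g)(x):=\sup_{\varepsilon>0}\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}|f(x-t)\,g(x+\gamma(t))|\,dt
\end{equation}
along a curve $\Gamma=(t,-\gamma(t))$ that is non-flat near zero and near infinity. Its boundedness range was determined by Gaitan and Lie \cite{GL}. Their proof passes through a decay estimate for a single-scale oscillatory operator, and most of the difficulty lies in that estimate. We show that the maximal theorem does not need it. Apart from Plancherel's theorem, the only estimates we quote are the classical ones of Hardy--Littlewood, Littlewood--Paley and Fefferman--Stein, recalled in Section \ref{s:not}.

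\subsection{Historical background}

For $r>1$, the $L^p\times L^q\to L^r$ bounds for \eqref{def} follow from H\"older's inequality. The problem is to reach $r=1$, and it has been studied in two settings.

\begin{itemize}
\item In the flat case $\gamma(t)=at$, Lacey \cite{La} obtained the range $r>\frac23$ by time-frequency analysis.

\item In the non-flat case, the bilinear Hilbert transform $H_\Gamma$ was treated first, by Li \cite{Li} for monomials and by Lie \cite{Lie1,Lie2} for the class $\NF$. Bounds for $M_\Gamma$ were proved by Li and Xiao \cite{LX} for polynomials, by Guo and Xiao \cite{GX} at $L^2\times L^2\to L^1$ for a class related to $\NF$, by Gaitan and Lie \cite{GL} for $\NF$, and by Li and Yu \cite{LY} for a class of convex curves.
\end{itemize}

The common core of the non-flat results is a \emph{smoothing inequality}
\begin{equation}\label{smoothing}
\|T_{j,m}(f,g)\|_1\lesssim 2^{-\epsilon m}\|f\|_2\|g\|_2 ,
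\end{equation}
where $T_{j,m}$ is the part of the $j$-th dyadic average whose phase has size $2^m$. In \cite{GL} it is taken from \cite{Lie1}, and is then combined with shifted maximal and square functions, Rubio de Francia's inequality and the estimates of \cite{Lie2}. Later papers pass more economically from a smoothing inequality to a maximal theorem, see Christ and Zhou \cite{CZ} and Becker and Krause \cite{BK}, or prove smoothing inequalities by other methods, see Hsu and Lin \cite{HL} and Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. All the proofs known to us require a form of \eqref{smoothing}.\footnote{For curves asymptotic to monomials, the preprint \cite{Kr} proposes a short derivation of such decay from an $L^1$ bound on the frequency-localized kernel. We could not confirm that step: estimate (14) there requires a set $V_i$ to have small relative measure, while $V_i$ contains the whole $i$-th coordinate projection of the arc. We use nothing from \cite{Kr}.}

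\subsection{The main result}

The class $\NF$ is defined in \cite[Section 2]{Lie1}. We work in a larger class $\LS$ of curves with \emph{lacunary slopes}. A Borel function $\gamma:\R\setminus\{0\}\to\R$ belongs to $\LS$ if there are $R,C_\gamma\ge1$ such that, with $U:=\{0<|t|<1/R\}\cup\{|t|>R\}$,
\begin{itemize}
\item[(a)] $\gamma\in C^2(U)$, and on $U$ one has $\gamma'(t)\neq0$ and $|\gamma(t)|+|t^2\gamma''(t)|\le C_\gamma|t\gamma'(t)|$;
\item[(b)] for every $s>0$, at most $C_\gamma$ of the points $t=\pm2^j\in U$, $j\in\Z$, satisfy $s\le|\gamma'(t)|\le2s$.
\end{itemize}
The inclusion $\NF\subset\LS$ is checked in Lemma \ref{l:NF}. For $\gamma\in\NF$, the following is the main theorem of \cite{GL}.

\begin{theorem}\label{t:main}
Let $\gamma\in\NF$ or, more generally, $\gamma\in\LS$. If
\begin{equation}\label{holder}
\frac1p+\frac1q=\frac1r
\end{equation}
and
\begin{equation}\label{range}
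1<p\le\infty,\qquad 1<q\le\infty,\qquad 1\le r\le\infty,
\end{equation}
then for all $f\in L^p(\R)$ and $g\in L^q(\R)$,
\begin{equation}\label{main}
\|M_\Gamma(f,g)\|_r\le C(\gamma,p,q)\,\|f\|_p\|g\|_q .
\end{equation}
The range is sharp: if $p,q,r\in(0,\infty]$ satisfy \eqref{holder} but not \eqref{range}, then \eqref{main} fails for some $\gamma\in\NF$.
\end{theorem}

\begin{observation}
The class $\LS$ imposes no lower bound on $|\gamma''|$. For example, let $\gamma$ be even with $\gamma(0)=0$, and let $\gamma'$ be smooth, positive and nondecreasing on $(0,\infty)$, with $\gamma'(2t)=2\gamma'(t)$ and $\gamma'=1$ on $[1,\frac32]$. Then $\gamma\in\LS$. The decay \eqref{smoothing} is not available for this curve, since multiplying both inputs by $e^{i\eta x}$ does not change the size of the contribution of $t\in[1,\frac32]$.
\end{observation}

\subsection{Main ideas; relation to earlier arguments}

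This subsection is informal. Let $A_j(f,g)$ be the average over the $j$-th dyadic piece of the curve, and let $f_k$, $g_l$ be the parts of $f$, $g$ at frequencies $2^k$, $2^l$. Frequencies too low to oscillate on that piece contribute $O(Mf\,Mg)$, where $M$ is the Hardy--Littlewood maximal operator. For the remaining part $A_j^H$ we use three facts.

\begin{itemize}
\item $A_j(f_k,g_l)$ is small unless $2^{k-l}$ is comparable to the slope of the $j$-th piece. Since the slopes are lacunary, each pair $(k,l)$ belongs to essentially one scale $j=j(k-l)$.
\item Within one scale, different pairs $(k,l)$ produce outputs at different frequencies. These outputs are orthogonal.
\item By Cauchy--Schwarz, $\|A_j(f_k,g_l)\|_2\lesssim\|f_k\,Mg_l\|_2$.
\end{itemize}
Together they suggest
$$\big\|\sup_j|A_j^H(f,g)|\big\|_2^2\le\sum_j\|A_j^H(f,g)\|_2^2\lesssim\sum_{k,l}\|A_{j(k-l)}(f_k,g_l)\|_2^2\lesssim\int\sum_k|f_k|^2\,\sum_l(Mg_l)^2 .$$
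The terms that \eqref{smoothing} would sum by geometric decay are summed here by orthogonality. Moreover $g$ enters only through $L^1$ averages, so we may measure it in $L^{4/3}$ while $f$ stays in $L^2$. A localized version of the last display then gives a weak type bound with $r=\frac45$. This is more than enough to reach $r=1$.

Several of the ingredients are old. Replacing a supremum over lacunary directions by a square sum over frequency sectors goes back to Nagel, Stein and Wainger \cite{NSW}, and lacunarity of slopes replaces curvature in the linear theory of flat convex curves \cite{C8}. The orthogonality of the outputs is the basic property of paraproducts \cite{Bo}; for bilinear multipliers with lacunary geometry see \cite{DG,ST}. The low frequency bound appears in similar forms in \cite{GL,CZ}, and the easy case $r>1$ is pointed out in \cite{CZ}. Lemma \ref{l:cs} uses the same transversality as the single-scale estimate of Kenig and Stein \cite{KS}. Subsection \ref{ss:AB} is a direct form of multilinear real interpolation, as in \cite{Ja}. What appears to be new is that these tools suffice, without \eqref{smoothing}. The method controls an $\ell^2$ sum over scales, and we make no claim about $H_\Gamma$.

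\section{Notation}\label{s:not}

All functions are Borel measurable. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $\gamma$, on the exponents, on the fixed bump functions and on the constant $K$ below. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$, and the \emph{spectrum} of $f$ is the support of $\hat f$.

Put $J:=[\frac12,2]$. Fix a smooth function $0\le\rho\le1$, supported in the interior of $J$, with $\rho=1$ on $[\frac34,\frac32]$.

The centered Hardy--Littlewood maximal operator $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le\infty$. Let $K\ge1$ and $s>0$. If a real function $\Phi\in C^1(J)$ satisfies $|\Phi|\le2Ks$ and $|\Phi'|\ge s/(2K)$, then the substitution $v=u+\Phi(t)$ gives
\begin{equation}\label{cv}
\int_J|h(u+\Phi(t))|\,dt\lesssim\frac1s\int_{|v-u|\le2Ks}|h(v)|\,dv\lesssim\Big(1+\frac{|u-z|}{s}\Big)Mh(z)\qquad\text{for all }u,z\in\R .
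\end{equation}

Fix a smooth function $\varphi$ supported in $[-2,2]$ with $\varphi=1$ on $[-1,1]$, and let $\psi(\xi):=\varphi(\xi)-\varphi(2\xi)$. For $k\in\Z$, define $f_{\le k}$, $f_k$ and $f_k^{\pm}$ by multiplying $\hat f(\xi)$ by
$$\varphi(2^{-k}\xi),\qquad\psi(2^{-k}\xi)\qquad\text{and}\qquad(i2^{-k}\xi)^{\pm1}\psi(2^{-k}\xi),$$
respectively. Thus $f_k$ has spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, and
\begin{equation}\label{der}
(f_k^-)'=2^kf_k,\qquad f_k'=2^kf_k^+ .
\end{equation}
Set $F_k:=|f_k^-|+|f_k|+|f_k^+|$, and define $G_l$ from $g$ in the same way. Finally, let
$$Sf:=\Big(\sum_kF_k^2\Big)^{1/2},\qquad Wg:=Mg+M(Sg)+\Big(\sum_l(MG_l)^2\Big)^{1/2}.$$
For $1<p<\infty$, the Littlewood--Paley inequality \cite{St} states that $\|Sf\|_p\lesssim\|f\|_p$. The Fefferman--Stein inequality \cite{FS} states that $\|(\sum_l(Mh_l)^2)^{1/2}\|_p\lesssim\|(\sum_l|h_l|^2)^{1/2}\|_p$ for any sequence $(h_l)$. Hence
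\begin{equation}\label{W}
\|Wg\|_p\lesssim\|g\|_p,\qquad 1<p<\infty .
\end{equation}

\section{Reduction to lacunary families; a localized $L^2$ estimate}

Consider a countable family of averages and its maximal function,
$$A_j(f,g)(x):=\int_Jf(x+a_jP_j(t))\,g(x+b_jQ_j(t))\,\rho(t)\,dt,\qquad\M(f,g):=\sup_j|A_j(f,g)| .$$
We call the family \emph{lacunary} if there is $K\ge1$ such that
\begin{itemize}
\item[(L1)] $P_j\in C^2(J)$ is real, $|P_j|,\,|P_j'|,\,|P_j'|^{-1},\,|P_j''|\le K$, and the same holds for $Q_j$;
\item[(L2)] $0<2K^2a_j\le b_j$;
\item[(L3)] each interval of length one contains $\nu_j:=\log_2(b_j/a_j)$ for at most $K$ indices $j$.
\end{itemize}

\begin{theorem}\label{t:model}
For a lacunary family, and for $p,q,r$ as in \eqref{holder} and \eqref{range}, one has $\|\M(f,g)\|_r\lesssim\|f\|_p\|g\|_q$.
\end{theorem}

We first show that this implies \eqref{main}. The rest of the section proves an $L^2$ estimate for $\M$, from which Theorem \ref{t:model} is deduced in Section \ref{s:bounds}.

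\subsection{The reduction}

\begin{lemma}\label{l:NF}
$\NF\subset\LS$.
\end{lemma}

\begin{proof}
We need only the following part of the definition in \cite{Lie1}. A curve $\gamma\in\NF$ is continuous on $\R\setminus\{0\}$, and is $C^2$ with $\gamma'\ne0$ on a set $U$ as above. Moreover, at each of the two ends $j\to\pm\infty$, the functions
$$\gamma_j(t):=\frac{\gamma(2^jt)}{2^j\gamma'(2^j)}$$
converge in $C^2(I)$, where $I:=\{\frac14\le|t|\le4\}$, to a limit $\gamma_*$ with $\gamma_*''\ne0$ on $I$.

Fix one end. On each component of $I$, the function $\gamma_*'$ is strictly monotone. It does not change sign there, because the $\gamma_j'$ do not. So it has no zero in the interior of $I$. For large $|j|$ we therefore have $|\gamma_j'|\approx1$ and $|\gamma_j|+|\gamma_j''|\lesssim1$ on $\{\frac12\le|t|\le2\}$. This is (a), after enlarging $R$. Since $\gamma_*'(1)=1$, we also have
$$\frac{\gamma'(2^{j+1})}{\gamma'(2^j)}=\gamma_j'(2)\longrightarrow\gamma_*'(2)\in(0,\infty)\setminus\{1\}.$$
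Thus $|\gamma'(2^j)|$ eventually increases or decreases geometrically. As $|\gamma'(-2^j)|\approx|\gamma'(2^j)|$, (b) follows.
\end{proof}

\begin{proof}[Proof of \eqref{main}, assuming Theorem \ref{t:model}]
Let $\gamma\in\LS$ and $f,g\ge0$. For $\tau\in\{\pm2^j:j\in\Z\}$ put
$$A^\tau(f,g)(x):=\int_Jf(x-\tau t)\,g(x+\gamma(\tau t))\,\rho(t)\,dt .$$
The intervals $\tau\cdot[\frac34,\frac32]$ cover $\R\setminus\{0\}$, and those meeting $[-\varepsilon,\varepsilon]$ have $\sum|\tau|\le6\varepsilon$. Hence $M_\Gamma(f,g)\le3\sup_\tau A^\tau(f,g)$.

For all but finitely many $\tau$ we have $\tau J\subset U$. For these, (a) gives $|(\log|\gamma'|)'(t)|\le C_\gamma/|t|$ on $\tau J$, so $|\gamma'|\approx|\gamma'(\tau)|$ there. Using (a) again, we see that the functions
$$t\mapsto-\frac{\tau t}{|\tau|}\qquad\text{and}\qquad t\mapsto\frac{\gamma(\tau t)}{|\tau\gamma'(\tau)|}$$
satisfy (L1) with some $K\ge C_\gamma$ independent of $\tau$. By (b), the averages with $|\gamma'(\tau)|\ge2K^2$ form a lacunary family, with $a=|\tau|$ and $b=|\tau\gamma'(\tau)|$. Those with $|\gamma'(\tau)|\le(2K^2)^{-1}$ form one after $f$ and $g$ are exchanged, with $a=|\tau\gamma'(\tau)|$ and $b=|\tau|$. Theorem \ref{t:model} applies to both, since \eqref{range} is symmetric in $p$ and $q$.

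By (b), only finitely many $\tau$ remain. Since $r\ge1$, each of them satisfies $\|A^\tau(f,g)\|_r\lesssim\|f\|_p\|g\|_q$ by the inequalities of Minkowski and H\"older.
\end{proof}

\subsection{Low frequency term}

Fix a lacunary family. In the rest of this section $f,g\in L^2(\R)$. Let $m_j$ and $n_j$ be the largest integers with $2^{m_j}a_j\le1$ and $2^{n_j}b_j\le1$. Write $A_j=A_j^L+A_j^H$, where
\begin{align*}
A_j^L(f,g)&:=A_j(f_{\le m_j},g)+A_j(f,g_{\le n_j})-A_j(f_{\le m_j},g_{\le n_j}),\\
A_j^H(f,g)&:=A_j(f-f_{\le m_j},\,g-g_{\le n_j}).
\end{align*}

\begin{proposition}\label{p:low}
For all $j$ and $x$, one has $|A_j^L(f,g)(x)|\lesssim Mf(x)\,Mg(x)$.
\end{proposition}

\begin{proof}
If $|y-x|\le Ka_j$, then
$$|f_{\le m_j}(y)|\lesssim\int\frac{|f(z)|}{(1+|x-z|/a_j)^{2}}\,\frac{dz}{a_j}\lesssim Mf(x).$$
Likewise $|g_{\le n_j}(y)|\lesssim Mg(x)$ if $|y-x|\le Kb_j$. Use these bounds on the low frequency factors of each term. To the remaining factor, if there is one, apply \eqref{cv} with $u=z=x$.
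\end{proof}

\subsection{High frequency term}

The main step of the paper is the following.

\begin{theorem}\label{t:high}
For every $\beta>0$,
$$\sum_j\int_{\{Wg\le\beta\}}|A_j^H(f,g)(x)|^2\,dx\lesssim\beta^2\|f\|_2^2 .$$
\end{theorem}

The set $\Omega:=\{Wg\le\beta\}$ is closed and nonempty, because $Wg$ is lower semicontinuous and lies in $L^2$. Let $\pi(u)$ be the point of $\Omega$ nearest to $u$, the left one in case of a tie. The map $\pi$ is monotone, hence measurable. Put
$$D_j(u):=1+\frac{\dist(u,\Omega)}{b_j},\qquad\widetilde A_j(F,G)(x):=\int_JF(x+a_jP_j(t))\,G(x+b_jQ_j(t))\,dt .$$
We need two lemmas about a single scale. In their proofs we drop the index $j$.

\begin{lemma}\label{l:ibp}
If $k>m_j$ and $l>n_j$, then $|A_j(f_k,g_l)|\lesssim2^{-|k-l-\nu_j|}\,\widetilde A_j(F_k,G_l)$ pointwise.
\end{lemma}

\begin{proof}
Let $\lambda:=2^ka>1$ and $\mu:=2^lb>1$. By \eqref{der}, $\frac{d}{dt}f_k^-(x+aP(t))=\lambda P'(t)f_k(x+aP(t))$. Integrating by parts,
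$$A(f_k,g_l)(x)=-\frac1\lambda\int_Jf_k^-(x+aP(t))\,\frac{d}{dt}\Big[g_l(x+bQ(t))\,\frac{\rho(t)}{P'(t)}\Big]\,dt .$$
By \eqref{der}, (L1) and $\mu>1$, the derivative of the bracket is $O\big(\mu\,G_l(x+bQ(t))\big)$. This gives the bound with the factor $\mu/\lambda$. Exchanging the roles of the two functions gives it with the factor $\lambda/\mu=2^{k-l-\nu}$.
\end{proof}

\begin{lemma}\label{l:cs}
For all $F,G\ge0$,
$$\int\frac{\widetilde A_j(F,G)(x)^2}{D_j(x)^2}\,dx\lesssim\int F(u)^2\,MG(\pi(u))^2\,du .$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
$$\widetilde A(F,G)(x)^2\le\int_JF(x+aP(t))^2\,G(x+bQ(t))\,dt\,\int_JG(x+bQ(s))\,ds .$$
Divide by $D(x)^2$, integrate in $x$, and for fixed $t$ substitute $u=x+aP(t)$. Since $|u-x|\le b$, we have $D(u)\le2D(x)$. So the left side of the lemma is at most
$$4\int\frac{F(u)^2}{D(u)^2}\int_JG\big(u+bQ(t)-aP(t)\big)\Big(\int_JG\big(u+bQ(s)-aP(t)\big)\,ds\Big)\,dt\,du .$$
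By (L1) and (L2), both maps $s\mapsto bQ(s)-aP(t)$ and $t\mapsto bQ(t)-aP(t)$ are bounded by $2Kb$ and have derivative at least $b/(2K)$ in absolute value. Apply \eqref{cv} with $z=\pi(u)$, first to the integral in $s$ and then to the integral in $t$. Each contributes a factor $O\big(D(u)\,MG(\pi(u))\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
We first majorize $\one_\Omega$ by a function of small spectrum. The Fej\'er kernel $\kappa(x):=(\frac{\sin(x/2)}{x/2})^2$ has spectrum $[-1,1]$, and satisfies $\int_{-1}^1\kappa\ge1$ and $\kappa(x)\lesssim(1+|x|)^{-2}$. Therefore
$$\chi_j(x):=\int_{\{y:\,\dist(y,\Omega)\le b_j\}}\kappa\Big(\frac{x-y}{b_j}\Big)\frac{dy}{b_j}$$
has spectrum in $[-1/b_j,1/b_j]$, and $\one_\Omega\le\chi_j\lesssim D_j^{-1}$.

Next we group the frequency pairs by their difference:
$$A_j^H(f,g)=\sum_{d\in\Z}B_{j,d},\qquad B_{j,d}:=\sum_{\substack{k>m_j,\ l>n_j\\ k-l=d}}A_j(f_k,g_l).$$
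This expansion is legitimate. Indeed, $\|\widetilde A_j(F,G)\|_\infty\lesssim(a_jb_j)^{-1/2}\|F\|_2\|G\|_2$ by Cauchy--Schwarz, so $A_j$ is continuous from $L^2\times L^2$ to $L^\infty$. Since $\|F_k\|_2$ and $\|G_l\|_2$ are square summable, the same bound and Lemma \ref{l:ibp} show that the double series converges absolutely and uniformly.

We claim that
\begin{equation}\label{claim}
\|\chi_jB_{j,d}\|_2\lesssim2^{-|d-\nu_j|}\,c_d ,
\end{equation}
where the numbers $c_d\ge0$, which do not depend on $j$, are given by
$$c_d^2:=\begin{cases}\displaystyle\int Sf(u)^2\,M(Sg)(\pi(u))^2\,du,&|d|\le2,\\[2ex]
\displaystyle\sum_{k\in\Z}\int F_k(u)^2\,MG_{k-d}(\pi(u))^2\,du,&|d|\ge3.\end{cases}$$

\medskip
\noindent\textbf{Case 1.} $|d|\le2$. Since $\sum_kF_k(u)G_{k-d}(v)\le Sf(u)\,Sg(v)$, Lemma \ref{l:ibp} gives $|B_{j,d}|\lesssim2^{-|d-\nu_j|}\widetilde A_j(Sf,Sg)$. Now Lemma \ref{l:cs} gives \eqref{claim}.

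\medskip
\noindent\textbf{Case 2.} $|d|\ge3$. The function $A_j(f_k,g_l)$ is an average of products of translates of $f_k$ and $g_l$. So the spectrum of $\chi_jA_j(f_k,g_l)$ lies in the sum of the spectra of $\chi_j$, $f_k$ and $g_l$. Put $N:=2^{\max(k,l)}$. For the pairs occurring in $B_{j,d}$ we have $1/b_j\le2^{\min(k,l)}\le N/8$, so this sum lies in $\{N/8\le|\xi|\le3N\}$. For fixed $d$, these annuli have bounded overlap. By Plancherel's theorem for the partial sums, and Fatou's lemma,
$$\|\chi_jB_{j,d}\|_2^2\lesssim\sum_{\substack{k>m_j,\ l>n_j\\ k-l=d}}\|\chi_jA_j(f_k,g_l)\|_2^2 .$$
Applying Lemmas \ref{l:ibp} and \ref{l:cs} to each term gives \eqref{claim}.

\medskip
It remains to sum. We have $\sum_d2^{-|d-\nu_j|}\lesssim1$ for each $j$. By the lacunarity condition (L3), we also have $\sum_j2^{-|d-\nu_j|}\lesssim1$ for each $d$. Hence \eqref{claim} and Cauchy--Schwarz give
$$\sum_j\|\chi_jA_j^H(f,g)\|_2^2\lesssim\sum_j\Big(\sum_d2^{-|d-\nu_j|}c_d\Big)^2\lesssim\sum_dc_d^2\le5\int Sf(u)^2\,Wg(\pi(u))^2\,du .$$
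Since $\pi(u)\in\Omega$, the last integral is at most $\beta^2\|Sf\|_2^2\lesssim\beta^2\|f\|_2^2$.
\end{proof}

On $\Omega$ we have $Mg\le\beta$. Proposition \ref{p:low} and Theorem \ref{t:high} therefore yield
\begin{equation}\label{key}
\int_{\{Wg\le\beta\}}\M(f,g)(x)^2\,dx\lesssim\beta^2\|f\|_2^2\qquad\text{for all }f,g\in L^2(\R),\ \beta>0 .
\end{equation}

\section{Boundedness of $\M$ on $\triangle ABC\setminus\{A,B\}$}\label{s:bounds}

In this section we prove Theorem \ref{t:model}. In the coordinates $(\frac1p,\frac1q)$, the range \eqref{range} is the closed triangle with vertices $A=(1,0)$, $B=(0,1)$ and $C=(0,0)$, with $A$ and $B$ removed. We may assume that $f,g\ge0$.

\subsection{The edge $(AB)$: $r=1$ and $1<p,q<\infty$}\label{ss:AB}

We begin with two sets $E,E'$ of finite measure. Put
$$e_-:=\min(|E|,|E'|),\qquad e_+:=\max(|E|,|E'|),\qquad\omega(\alpha):=|\{\M(\one_E,\one_{E'})>\alpha\}| .$$
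By \eqref{cv}, $\M(\one_E,\one_{E'})\lesssim\min(M\one_E,M\one_{E'})$, and so
\begin{equation}\label{triv}
\omega(\alpha)\lesssim\alpha^{-1}e_- .
\end{equation}
For a second bound, estimate $|\{W\one_{E'}>\beta\}|$ by \eqref{W} with exponent $\frac43$, and use \eqref{key} on the complement of this set. With $\beta=\alpha^{3/5}$, Chebyshev's inequality gives
\begin{equation}\label{gain}
\omega(\alpha)\lesssim\beta^{-4/3}|E'|+\alpha^{-2}\beta^2|E|\lesssim\alpha^{-4/5}e_+ .
\end{equation}
Also $\omega(\alpha)=0$ for $\alpha\ge2$. Let $\theta:=\frac12\min(\frac1p,\frac1q)$. A geometric mean of \eqref{triv} and \eqref{gain} yields
\begin{equation}\label{sets}
\|\M(\one_E,\one_{E'})\|_1\lesssim e_-^{1-\theta}e_+^{\theta}\int_0^2\alpha^{-1+\theta/5}\,d\alpha\lesssim e_-^{1-\theta}e_+^\theta .
\end{equation}

Now let $f\in L^p$ and $g\in L^q$, with decreasing rearrangements $f^*$ and $g^*$. The sets $E_m:=\{f^*(2^{m+1})<f\le f^*(2^m)\}$, $m\in\Z$, satisfy
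$$|E_m|\le2^{m+1}\qquad\text{and}\qquad f\le\sum_mf^*(2^m)\one_{E_m}\quad\text{a.e.}$$
The numbers $x_m:=2^{m/p}f^*(2^m)$ satisfy $\sum_mx_m^p\le2\|f\|_p^p$. Decompose $g$ in the same way, and put $y_n:=2^{n/q}g^*(2^n)$. Since $\frac1p+\frac1q=1$, we have $\frac mp+\frac nq\ge\min(m,n)+2\theta|m-n|$. Sublinearity and \eqref{sets} now give
$$\|\M(f,g)\|_1\lesssim\sum_{m,n}f^*(2^m)\,g^*(2^n)\,2^{\min(m,n)+\theta|m-n|}\le\sum_{m,n}2^{-\theta|m-n|}x_my_n\lesssim\|f\|_p\|g\|_q .$$
The last step is H\"older's inequality for each fixed value of $m-n$.

\subsection{The rest of the triangle: $r>1$}

If $q=\infty$, then $\M(f,g)\lesssim\|g\|_\infty Mf$ by \eqref{cv}, which suffices because $r=p>1$. The case $p=\infty$ is the same. Otherwise $p/r$ and $q/r$ are finite conjugate exponents. H\"older's inequality in $t$ and \eqref{cv} give
$$\M(f,g)\lesssim\big(M(f^{p/r})\big)^{r/p}\,\big(M(g^{q/r})\big)^{r/q}.$$
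By H\"older's inequality in $x$ and the boundedness of $M$ on $L^r$,
$$\|\M(f,g)\|_r\lesssim\|M(f^{p/r})\|_r^{r/p}\,\|M(g^{q/r})\|_r^{r/q}\lesssim\|f\|_p\|g\|_q .$$
This proves Theorem \ref{t:model}, and with it \eqref{main}.

\section{Unboundedness of $M_\Gamma$ outside $\triangle ABC\setminus\{A,B\}$}

A triple satisfying \eqref{holder} but not \eqref{range} either is one of the vertices $A$, $B$, or has $r<1$. We give an example in each case; they are versions of those in \cite[Section 5]{GL} and \cite[Section 3]{LX}. The curves are nonzero polynomials without constant or linear term, and these belong to $\NF$ by \cite[Section 2]{Lie1}.

\subsection{The vertices $A$ and $B$: $(p,q,r)=(1,\infty,1)$ and $(\infty,1,1)$}

Let $\gamma(t)=t^2$ and $x\le-1$. Taking $\varepsilon=|x|+1$ and $\varepsilon=\sqrt{|x|+1}$, respectively, we get
$$M_\Gamma(\one_{[0,1]},1)(x)\ge\frac1{2(|x|+1)},\qquad M_\Gamma(1,\one_{[0,1]})(x)\ge\frac{\sqrt{|x|+1}-\sqrt{|x|}}{\sqrt{|x|+1}}\ge\frac1{2(|x|+1)} .$$
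Neither function is integrable.

\subsection{Beyond the edge $(AB)$: $r<1$}

Choose an even $n$ with $r<1-\frac1n$, and let
$$\gamma(t):=\frac{1-(1-t)^n}{n}-t,\qquad f:=\one_{[-\delta,\delta]},\qquad g:=\one_{[\frac1n-2\delta,\,\frac1n+2\delta]},$$
where $\delta>0$ is small. If $|x-1|\le\frac12\delta^{1/n}$ and $|t-x|\le\delta$, then $|1-t|\le\delta^{1/n}$, and so
$$\Big|x+\gamma(t)-\frac1n\Big|\le|x-t|+\frac{|1-t|^n}{n}\le2\delta .$$
Taking $\varepsilon=2$, we find that $M_\Gamma(f,g)\ge\delta/2$ on an interval of length $\delta^{1/n}$. Thus \eqref{main} would imply $\delta^{1+\frac1{nr}}\lesssim\delta^{\frac1r}$ as $\delta\to0$. This forces $r\ge1-\frac1n$, contrary to the choice of $n$. The proof of Theorem \ref{t:main} is complete.

\begin{thebibliography}{99}

\bibitem{BK} L. Becker and B. Krause, \emph{On multilinear maximal operators along homogeneous curves}, Pacific J. Math. \textbf{342} (2026), 207--216.

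\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{C8} H. Carlsson, M. Christ, A. C\'ordoba, J. Duoandikoetxea, J. L. Rubio de Francia, J. Vance, S. Wainger and D. Weinberg, \emph{$L^p$ estimates for maximal functions and Hilbert transforms along flat convex curves in $\R^2$}, Bull. Amer. Math. Soc. \textbf{14} (1986), 263--267.

\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, arXiv:2203.16725.

\bibitem{DG} C. Demeter and S. Z. Gautam, \emph{Bilinear Fourier restriction theorems}, arXiv:1201.2724.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GL} A. Gaitan and V. Lie, \emph{The boundedness of the (sub)bilinear maximal function along ``non-flat'' smooth curves}, arXiv:1903.11002.

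\bibitem{GX} J. Guo and L. Xiao, \emph{Bilinear Hilbert transforms associated to plane curves}, arXiv:1403.5353.

\bibitem{HL} M. Hsu and F. Y.-H. Lin, \emph{Smoothing inequalities for corner-type bilinear averages: geometric characterization and applications}, arXiv:2410.15791.

\bibitem{Ja} S. Janson, \emph{On interpolation of multi-linear operators}, in: Function Spaces and Applications, Lecture Notes in Math. \textbf{1302}, Springer, 1988, 290--302.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.

\bibitem{Kr} B. Krause, \emph{On maximal functions with curvature}, arXiv:2003.13460.

\bibitem{La} M. T. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. (2) \textbf{151} (2000), 35--57.

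\bibitem{LY} J. Li and H. Yu, \emph{Bilinear Hilbert transforms and (sub)bilinear maximal functions along convex curves}, Pacific J. Math. \textbf{310} (2021), 375--446.

\bibitem{Li} X. Li, \emph{Bilinear Hilbert transforms along curves I: The monomial case}, Anal. PDE \textbf{6} (2013), 197--220.

\bibitem{LX} X. Li and L. Xiao, \emph{Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials}, Amer. J. Math. \textbf{138} (2016), 907--962.

\bibitem{Lie1} V. Lie, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves}, Amer. J. Math. \textbf{137} (2015), 313--363; arXiv:1110.3517.

\bibitem{Lie2} V. Lie, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves. The Banach triangle case ($L^r$, $1\le r<\infty$)}, Rev. Mat. Iberoam. \textbf{34} (2018), 331--353.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 1060--1062.

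\bibitem{ST} O. Saari and C. Thiele, \emph{Paraproducts for bilinear multipliers associated with convex sets}, arXiv:2102.10305.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
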